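\documentclass[10pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage[margin=3.2cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\ima}{\operatorname{Im}}

\begin{document}

\title[A short proof of upper bounds for $\Lambda_L$]{A short proof of upper bounds on the de Bruijn--Newman constant for real Dirichlet characters}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\Lambda_L$ denote the de Bruijn--Newman constant of the $L$-function of a real primitive character with conductor $3\le m\le400$. Freire, Gonz\'alez-Riquelme, Mu\~noz, Poblete and Salinas bounded $\Lambda_L$ by numbers between $0.2278$ and $0.2978125$, using an effective Riemann--Siegel formula and an interval computation for each of the $242$ characters. We prove that
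\[
\Lambda_L\le 0.219+\frac1{40}\sum_{p\nmid m}\frac{\log p}{p^{1.7}-1}<0.2431,
\]
which is smaller than each of their bounds, and that $\Lambda_L<0.176$ under their strip hypothesis $|\ima z|\le3/4$. The proof starts, as theirs does, from Platt's verification of GRH to finite height. It needs no Riemann--Siegel formula and no barrier, and its arithmetic can be checked by hand. The main tool is an elementary inequality between polynomials that survives the heat flow.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Setting}
De Bruijn \cite{DBru} studied the Riemann $\xi$ function by letting it evolve under the backward heat equation, which draws its zeros towards the critical line. By his work and that of Newman \cite{New}, there is a first time $\Lambda\le\frac12$ at which all of them have arrived, and the Riemann Hypothesis says that $\Lambda\le0$. Rodgers and Tao \cite{RT} proved that $\Lambda\ge0$. Polymath \cite{Poly} showed how to turn a verification of the hypothesis to finite height into an upper bound, and obtained $\Lambda\le0.22$.

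\subsection{Dirichlet \texorpdfstring{$L$}{L}-functions}
Throughout, $\chi_m$ is a real primitive character of conductor $3\le m\le400$, with $\chi_m(-1)=(-1)^a$ and $a\in\{0,1\}$. Put $L(s)=L(s,\chi_m)$ and
\[
\xi_L(s)=\Big(\frac m\pi\Big)^{(s+a)/2}\Gamma\Big(\frac{s+a}2\Big)L(s)=\xi_L(1-s).
\]
The function $H_0(z)=\xi_L(\frac{1+iz}2)$ is the Fourier transform of a real even function $\Phi_L$ with doubly exponential decay, and we set
\[
H_t(z)=\int_\R e^{tu^2}\Phi_L(u)e^{izu}\,du .
\]
This is entire in $(t,z)$ and satisfies $\partial_tH_t=-H_t''$. For real $t$ it is even in $z$ and real on $\R$. The constant $\Lambda_L$ is the infimum of the times $t$ at which $H_t$ has only real zeros. Dobner \cite{Dob} proved that $\Lambda_L\ge0$.

The zeros of $H_0$ lie in $|\ima z|\le1$. Suppose that they lie in $|\ima z|\le D$, where $0<D\le1$. Freire, Gonz\'alez-Riquelme, Mu\~noz, Poblete and Salinas \cite[Theorem~1.1]{FGMPS} proved that
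\begin{equation}\label{eq:old}
\Lambda_L\le\min\Big\{\frac{D^2}2,\ \Lambda_*(m,\chi_m;D)\Big\}.
\end{equation}
Here $\Lambda_*$ is the infimum of $t_0+\frac12y_0^2$ over the parameter triples $(t_0,y_0,X)$ for which three zero-free regions have been verified by computer. For $D=1$ the resulting values, listed in \cite[Appendix~A]{FGMPS}, range from $0.2278$ to $953/3200$. Some further triples were verified for $D=3/4$.

\subsection{Main result}
Define
\[
S_m=\sum_{p\nmid m}\frac{\log p}{p^{1.7}-1},
\]
the sum being over primes.

\begin{theorem}[Upper bound]\label{MT}
For every real primitive character of conductor $3\le m\le400$,
\begin{equation}\label{eq:main}
\Lambda_L\le0.219+\frac{S_m}{40}<0.2431 .
\end{equation}
If the zeros of $H_0$ lie in $|\ima z|\le D$, where $0<D\le1$, then also
\begin{equation}\label{eq:mainD}
\Lambda_L\le\min\Big\{\frac{D^2}2,\ \frac15\log\Big(1+\frac52D^2\Big)+10^{-4}\Big\}.
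\end{equation}
\end{theorem}

\begin{cor}\label{cor}
We have $\Lambda_L<t_0+\frac12y_0^2$ for every triple verified in \cite{FGMPS}, for each character and each $D$. In particular, \eqref{eq:old} holds, and $\Lambda_L<953/3200$.
\end{cor}

\begin{remark}
We understand $\Lambda_*$ as the infimum over the triples that \cite{FGMPS} reports as verified. We do not reprove the approximation by which further triples could be certified, and we assert nothing about a future triple whose value lies below the bounds of Theorem~\ref{MT}.
\end{remark}

\subsection{Strategy of the proof and novelties}
De Bruijn's bound $D^2/2$ expresses that a highest zero of $H_t$ is attracted by its conjugate. All the other zeros pull it down as well, and their pull can be bounded below using $H_t'/H_t$ on a fixed line above them (Proposition~\ref{prop:speed}). To exploit this we need two facts.
\begin{itemize}
\item[(a)] On that line, $H_t'/H_t$ obeys almost the same estimate as $H_0'/H_0$, for which the Euler product suffices (Proposition~\ref{prop:logder}). So the pull is strong when the real part of the zero is large. This replaces the Riemann--Siegel formula.
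\item[(b)] In the range covered by Platt \cite{Platt}, away from its ends, no zero rises above height $0.1$ (Proposition~\ref{prop:low}). So the real part is indeed large. This replaces the barrier computation.
\end{itemize}
Both follow from Lemma~\ref{lem:comp}, which carries an inequality between polynomials from time $0$ to time $t$. Consequently we never need an explicit approximation to $H_t$ for $t>0$. This way of obtaining (a) and (b) is the new part of the proof.

We now describe what is taken from earlier work. The equation of motion of the zeros is due to Csordas, Smith and Varga \cite{CSV}, and we treat multiple zeros as in \cite[Proposition~3.1]{Poly}. Lemma~\ref{lem:finite} is a weak analogue of a theorem of Ki, Kim and Lee \cite{KKL}. The idea of measuring the pull by a logarithmic derivative comes from recent work on $\zeta$: see Planat \cite[Section~2]{Planat}, Gordon \cite{Gordon} and Hakimoglu-Brown \cite{HB}. Planat also reports on work of Raymond that uses horizontally translated evaluation points. Proposition~\ref{prop:speed} is a two-point variant of \cite[Proposition~2.3]{Planat}. The papers \cite{Planat,HB} are the closest to ours; both use Riemann--Siegel estimates for (a) and a computer-verified barrier for (b). The proof of Lemma~\ref{lem:comp} combines the Hermite--Poulain argument with the classical derivation of Bernstein-type inequalities from zero-free linear combinations; see \cite{RS}.

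Proofs have lately been announced of the zero-free half-plane $\re s>7/8$ \cite{OAI}, which gives $\Lambda_L\le9/32$, and of GRH itself \cite{Liu,AC}, which gives $\Lambda_L=0$. These statements are much deeper than \eqref{eq:old}, and we use none of them. Nor do we use any lemma of \cite{FGMPS}.

\subsection*{Organization of this work}
Section~\ref{sec:prelim} states the results we quote and estimates $H_0'/H_0$. Section~\ref{sec:dyn} bounds the speed of a highest zero. Section~\ref{sec:comp} proves (a) and (b), and Section~\ref{sec:final} integrates the resulting differential inequality.

\section{Preliminaries}\label{sec:prelim}

We write $z=x+iy$, and from now on we put
\[
X=\frac{2\cdot10^8}m\ge5\cdot10^5,\qquad \eta=2.4,\qquad E=\frac{S_m}2,\qquad w_t=\frac{iH_t'}{H_t}.
\]
The sum of $\log p/(p^{1.7}-1)$ over all primes is $-\zeta'(1.7)/\zeta(1.7)=0.9614\ldots$. Its terms decrease, and the first three are $0.3082\ldots$, $0.2007\ldots$ and $0.1115\ldots$. An even conductor is divisible by $4$, so $m\le400$ has at most three distinct prime factors. Hence
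\begin{equation}\label{eq:E}
0.17<E<0.481 .
\end{equation}

\subsection{The heat flow}
Apart from textbook facts, we quote two theorems.

\begin{theorem}[{de Bruijn \cite[Theorem~13]{DBru}}]\label{thm:dB}
If the zeros of $H_t$ satisfy $|y|\le\Delta$ and $t'>t$, then the zeros of $H_{t'}$ satisfy $y^2\le\max\{\Delta^2-2(t'-t),0\}$. In particular, $\Lambda_L\le t+\Delta^2/2$.
\end{theorem}

\begin{theorem}[{Platt \cite[Theorem~10.1]{Platt}}]\label{thm:Platt}
The nontrivial zeros of $L$ with $|\ima s|\le10^8/m$ have real part $\frac12$. Equivalently, the zeros of $H_0$ with $|x|\le X$ are real.
\end{theorem}

For an entire function $F$ of order less than $2$ and $t>0$, define
\begin{equation}\label{eq:gauss}
F_t(x+iy)=\frac1{\sqrt{4\pi t}}\int_\R F(x+iv)\,e^{-(v-y)^2/4t}\,dv .
\end{equation}
By Fubini's theorem, $F=H_0$ gives $H_t$. For a polynomial, $F_t=e^{-t\partial_z^2}F$, and so
\begin{equation}\label{eq:comm}
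(F')_t=F_t',\qquad (zF)_t=zF_t-2tF_t'.
\end{equation}

Recall that $H_0$ has order one, and has $O(\log(2+|r|))$ zeros with $r\le x\le r+1$ \cite[Chapters~12 and~16]{Dav}. By \eqref{eq:gauss}, the even function $H_t$ has order at most $3/2$. Hadamard's theorem in the variable $z^2$ then gives
\begin{equation}\label{eq:had}
H_t(z)=cz^{2j}\prod_{\pm\rho\ne0}\Big(1-\frac{z^2}{\rho^2}\Big),\qquad w_t(z)=\sum_\rho\frac i{z-\rho}.
\end{equation}
Sums over zeros count multiplicity, and are limits of the sums over $|\rho|\le n$.

Let $P_n$ be the real polynomial obtained by restricting the product for $H_0$ to $|\rho|\le n$. Then $P_n\to H_0$ locally uniformly and $|P_n(z)|\le C\exp(|z|^{3/2})$, with $C$ independent of $n$. Hence $(P_n)_t\to H_t$ locally uniformly. Moreover,
\begin{equation}\label{eq:approx}
\sup_{x\in\R}\ \frac1{1+|x|}\,\Big|\frac{iP_n'}{P_n}(x+i\eta)-w_0(x+i\eta)\Big|\longrightarrow0 .
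\end{equation}
Indeed, the difference is at most $|z|\sum_{|\rho|>n}|z^2-\rho^2|^{-1}$. On the line $y=\eta$ these tails tend to zero locally uniformly, and the complete sum is $O(\log^2|x|/|x|)$ as $|x|\to\infty$.

\subsection{The logarithmic derivative at time zero}
For $y\ge0$ put
\[
\tau(z)=1+2a-iz,\qquad \ell(z)=\frac14\log\frac{m\,\tau(z)}{4\pi},
\]
with the principal logarithm. Then $|\ima\ell|\le\pi/8$ and $|\ell'|=1/(4|\tau|)$.

\begin{lemma}\label{lem:w0}
For $y\ge\eta$ we have $|w_0(z)-\ell(z)|\le E+1/|\tau(z)|$.
\end{lemma}

\begin{proof}
Let $s=(1-iz)/2$, so that $H_0(z)=\xi_L(s)$ and $\re s\ge1.7$. Then
\[
w_0(z)=\frac14\log\frac m\pi+\frac14\frac{\Gamma'}{\Gamma}\Big(\frac{\tau(z)}4\Big)+\frac12\frac{L'}L(s).
\]
By the Euler product, the last term has modulus at most $E$. For $\re\omega>0$, Binet's formula gives
\begin{equation}\label{eq:binet}
\Big|\log\omega-\frac{\Gamma'}\Gamma(\omega)\Big|=\Big|\int_0^\infty\Big(\frac1{1-e^{-r}}-\frac1r\Big)e^{-r\omega}\,dr\Big|\le\frac1{|\omega|}.
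\end{equation}
The inequality follows by parts, since the bracket increases from $\frac12$ to $1$.
\end{proof}

\section{Dynamics of zeros}\label{sec:dyn}

For $t\ge0$, let $Y(t)$ be the least nonnegative number such that the zeros of $H_t$ lie in $|y|\le Y(t)$, and put $q(t)=Y(t)^2$. By Theorem~\ref{thm:dB}, $q$ is nonincreasing, and strictly decreasing while it is positive. In particular, $Y(t)<1$ for $t>0$.

\subsection{Existence of a highest zero}

\begin{lemma}\label{lem:finite}
For $t,\delta>0$, the function $H_t$ has finitely many zeros with $y\ge\delta$. Hence, if $Y(t)>0$, some zero has imaginary part $Y(t)$.
\end{lemma}

\begin{proof}
By symmetry it suffices to show that $H_t(x+iy)\ne0$ for $\delta\le y\le1$ and all large positive $x$. Put $k=\frac14\log(mx/4\pi)$, which tends to infinity. For $v\ge0$, let $\gamma(v)$ be the gamma factor of $\xi_L$ at $s=(1+v-ix)/2$. By \eqref{eq:binet}, $\gamma'/\gamma=k-i\pi/8+O((1+v)/x)$, so
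\[
H_0(x+iv)=\gamma(0)\,e^{(k-i\pi/8)v+O((1+v^2)/x)}L(s)\qquad(v\ge0).
\]
We split \eqref{eq:gauss} at $v=\pm2$. For $v\ge2$, the factor $L(s)$ is bounded and tends to $1$ as $v\to\infty$, uniformly in $x$. Substitute $v=y+2tk+r$, so that
\[
kv-(v-y)^2/4t=ky+tk^2-r^2/4t .
\]
By dominated convergence, this range contributes a term of modulus
\[
|\gamma(0)|\,e^{ky+tk^2}\big(e^{-t\pi^2/64}+o(1)\big).
\]
Since $|H_0(x-iv)|=|H_0(x+iv)|$, the range $v\le-2$ contributes $O(|\gamma(0)|e^{-ky+tk^2})$. The range $|v|\le2$ contributes $O(|\gamma(0)|e^{6k})$, by the trivial bound $L(s)=O(x)$. The first term dominates, uniformly for $\delta\le y\le1$.
\end{proof}

\subsection{Motion of a highest zero}

\begin{prop}\label{prop:speed}
Let $t>0$ be a point of differentiability of $q$ with $q=q(t)>0$, and let $x+iY(t)$ be a zero of $H_t$. Let $b=\eta+ih$, where $h>0$ and
\begin{equation}\label{eq:cond}
\eta^2h^2+(\eta^2-h^2)q-10q^2\ge0 .
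\end{equation}
Suppose that
\[
W=\tfrac12\Big(w_t(x-h+i\eta)+\overline{w_t(x+h+i\eta)}\Big)
\]
lies within $\theta$ of a real number $k$. Then $q'(t)\le-2-4qc$, where
\begin{equation}\label{eq:c}
c=k\,\frac{3\eta^2-h^2-q}{2\eta|b|^2}-\theta\,\frac{|b^2-q|}{2\eta h|b|}-4\re\frac1{b^2-q}.
\end{equation}
\end{prop}

\begin{proof}
Write $Y=Y(t)$ and $z_*=x+iY$. Suppose first that $z_*$ has multiplicity $n\ge2$. By Taylor's formula and the heat equation, $\varepsilon^{-n}H_{t-\varepsilon^2}(z_*+\varepsilon\omega)$ converges locally uniformly, as $\varepsilon\to0$, to a nonzero multiple of the real polynomial
\[
e^{\partial_\omega^2}\omega^n=\omega^n+n(n-1)\omega^{n-2}+\cdots .
\]
The squares of its roots have negative sum, so one root lies in the upper half-plane. By Hurwitz's theorem, $Y(t-\varepsilon^2)-Y(t)$ is at least a positive multiple of $\varepsilon$ for small $\varepsilon>0$. This contradicts differentiability.

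So $z_*$ is simple. It moves smoothly, with velocity
\[
\dot z_*=\frac{H_t''(z_*)}{H_t'(z_*)}=2\sum_{\rho\ne z_*}\frac1{z_*-\rho}.
\]
Its imaginary part touches the function $Y(\cdot)$ from below at time $t$, so $Y'(t)=\ima\dot z_*$. Write the zeros as $\rho=x+\mu$, where $|\ima\mu|\le Y$. Separating $\bar z_*$ and pairing the other zeros with their conjugates gives
\begin{equation}\label{eq:ode}
q'(t)=-2-4q\sum_{\mu\ne\pm iY}\re\frac1{\mu^2+q}.
\end{equation}

To bound the sum, use the partial fraction identity
\[
\frac1{\mu^2+q}=\mathcal R(\mu)+\frac{|b^2-q|^2}{\Pi(\mu)},\qquad \Pi(\mu)=(\mu^2+q)(\mu^2+b^2)(\mu^2+\bar b^2),
\]
where
\[
\mathcal R(\mu)=\frac{\kappa}{\mu^2+b^2}+\frac{\bar\kappa}{\mu^2+\bar b^2},\qquad \kappa=\frac{\bar b^2-q}{\bar b^2-b^2}.
\]
For $\mu=u\pm iY$ with $u$ real we have $\mu^2+q=u^2\pm2iuY$, and expansion gives
\[
\re\Pi(\mu)=u^2\Big[(u^2+\eta^2-h^2-7q)^2+4\big(\eta^2h^2+(\eta^2-h^2)q-10q^2\big)\Big]\ge0 .
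\]
The harmonic function $\re\Pi$ tends to $+\infty$ at both ends of the strip $|\ima\mu|\le Y$, so it is nonnegative throughout the strip. The only zeros of $\Pi$ there are $\pm iY$. Hence each term in \eqref{eq:ode} is at least $\re\mathcal R(\mu)$.

By \eqref{eq:had} and conjugation symmetry,
\[
W=\frac12\sum_\mu\Big(\frac1{b+i\mu}+\frac1{b-i\mu}\Big)=\sum_\mu\frac b{\mu^2+b^2},
\]
where now all zeros are included. Therefore
\[
\sum_\mu\mathcal R(\mu)=2\re\frac{\kappa W}b\ge2k\re\frac\kappa b-2\theta\Big|\frac\kappa b\Big|
=k\,\frac{3\eta^2-h^2-q}{2\eta|b|^2}-\theta\,\frac{|b^2-q|}{2\eta h|b|}.
\]
It remains to subtract the two terms $\mathcal R(\pm iY)=2\re(b^2-q)^{-1}$.
\end{proof}

\section{A comparison principle}\label{sec:comp}

\subsection{Polynomials}

\begin{lemma}[Comparison]\label{lem:comp}
Let $A$ and $F$ be complex polynomials with $\deg A\le\deg F$, and suppose that $F$ has no zeros in $\Omega=\{\ima z\ge\ima z_0\}$. Let $\alpha>0$ and $0\le\beta<1$ satisfy
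\[
\frac{|A(z_0+u)|+\frac12|F'(z_0+u)|}{|F(z_0+u)|}\le\alpha+\beta|u|\qquad(u\in\R).
\]
Then, for $0<t\le\frac14$, we have $F_t(z_0)\ne0$ and
\[
|A_t(z_0)|\le\frac{\alpha}{\sqrt{1-\beta^2}}\,|F_t(z_0)| .
\]
\end{lemma}

\begin{proof}
We first show that if a polynomial $Q$ has no zeros in $\Omega$, then neither does $Q_t$. We may assume that $Q$ is not constant. Above its highest zero we have $\ima(Q'/Q)<0$, so $Q+rQ'$ does not vanish there for real $r$. Thus the operators $1\pm\sqrt{t/n}\,\partial_z$ do not raise the highest zero. They also preserve the leading term. The claim follows because $(1-\frac tn\partial_z^2)^nQ\to Q_t$. In particular, $F_t(z_0)\ne0$.

Put $M=\alpha/\sqrt{1-\beta^2}$ and $G(z)=(z-z_0+iM)F(z)$, which has no zeros in $\Omega$. By the Cauchy--Schwarz inequality, $\alpha+\beta|u|\le\sqrt{M^2+u^2}$. So the subharmonic function $(|A|+\frac12|F'|)/|G|$ is at most $1$ on $\partial\Omega$. It tends to zero at infinity, and is therefore at most $1$ on $\Omega$.

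It follows that $G+\omega_1A+\frac12\omega_2F'$ has no zeros in $\Omega$ whenever $|\omega_1|,|\omega_2|<1$. By the first paragraph, the same is true of $G_t+\omega_1A_t+\frac12\omega_2F_t'$. As $\omega_1$ and $\omega_2$ are arbitrary, this forces
\[
|A_t(z_0)|+\tfrac12|F_t'(z_0)|\le|G_t(z_0)| .
\]
By \eqref{eq:comm}, $G_t(z_0)=iMF_t(z_0)-2tF_t'(z_0)$. Since $2t\le\frac12$, the lemma follows.
\end{proof}

\subsection{The logarithmic derivative at positive times}

\begin{prop}\label{prop:logder}
If $0<t\le\frac14$ and $z_0=x_0+i\eta$ with $x_0\ge4.8\cdot10^5$, then
\[
|w_t(z_0)-\ell(z_0)|\le E+0.0025 .
\]
\end{prop}

\begin{proof}
Put $\lambda=\ell(z_0)$ and $\varepsilon=(\log x_0)/x_0$, so that $\log x_0>13$ and $\varepsilon<3\cdot10^{-5}$. For real $u$ we have
\[
\frac1{|\tau(z_0+u)|}+|\ell(z_0+u)-\lambda|\le0.7\,\varepsilon\,(1+|u|).
\]
Indeed, if $|u|\le x_0/2$, the left side is at most $2/x_0+|u|/(2x_0)$. If $|u|\ge x_0/2$, then $|\tau(z_0)|$ and $|\tau(z_0+u)|$ lie between $3.4$ and $4|u|$, so the left side is at most
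\[
1.2+\tfrac14\log|u|\le\big(2.4+\tfrac12\log x_0\big)|u|/x_0 .
\]
By Lemma~\ref{lem:w0} and \eqref{eq:approx}, the polynomial $F=P_n$ therefore satisfies, for all large $n$,
\[
\Big|\frac{iF'}F(z_0+u)-\lambda\Big|\le E+\varepsilon+\varepsilon|u|\qquad(u\in\R).
\]
Let $K=200\log x_0$. Lemma~\ref{lem:comp} applies to $A=K(iF'-\lambda F)$, with
\[
\alpha=K(E+\varepsilon)+\tfrac12(E+\varepsilon+|\lambda|),\qquad \beta=(K+\tfrac12)\varepsilon<0.072 .
\]
Since $|\lambda|\le\frac14\log(32x_0)+\frac\pi8$, we have $E+\varepsilon+|\lambda|\le0.4\log x_0$. Using \eqref{eq:E}, we get
\[
\frac{\alpha}{K\sqrt{1-\beta^2}}\le1.0027\,(E+0.00103)\le E+0.0025 .
\]
Thus $|iF_t'(z_0)-\lambda F_t(z_0)|\le(E+0.0025)|F_t(z_0)|$. Let $n\to\infty$ and divide by $H_t(z_0)$, which is nonzero because $\eta>1$.
\end{proof}

\subsection{The zero-free rectangle}

\begin{prop}\label{prop:low}
If $0<t\le\frac14$, then $H_t$ has no zeros with $|x|<X-10^4$ and $0.1<y<1$.
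\end{prop}

\begin{proof}
Let $z_0=x_0+iy_0$ lie in this rectangle. By Hurwitz's theorem, it suffices to show that $P=P_n$ satisfies $P_t(z_0)\ne0$ once $n$ exceeds a bound independent of $z_0$.

Let $F$ be the polynomial obtained from $P$ by moving each zero $\rho$ to $\rho^*=\re\rho-i|\ima\rho|$, keeping the leading coefficient. Then
\[
B(z)=\frac{P(z)}{F(z)}=\prod_{\ima\rho>0}\frac{z-\rho}{z-\bar\rho}
\]
is a finite Blaschke product: $|B|\le1$ for $y\ge0$, and $|B(x_0)|=1$. We shall show that $B$ is almost constant near $x_0$, and that $P_t/F_t$ stays close to this constant.

\smallskip
\emph{The variation of $B$.} Put $R=5000$ and let $|x|\le X-R$. Since $\frac14\log(m(X+3)/4\pi)<4.15$, Lemma~\ref{lem:w0} gives
\[
\sum_{H_0(\rho)=0}\frac{R-\ima\rho}{|x+iR-\rho|^2}=\re w_0(x+iR)<4.7 .
\]
All the terms are positive. By Theorem~\ref{thm:Platt}, a nonreal zero has $|x-\re\rho|\ge R$, so its term is at least $0.49R/(x-\re\rho)^2$. The product rule now gives, for $y\ge0$,
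\[
|B'(x+iy)|\le\sum_{\ima\rho>0}\frac2{(x-\re\rho)^2}=\sum_{\rho\notin\R}\frac1{(x-\re\rho)^2}\le\frac{4.7}{0.49R}<\frac1{500}.
\]
Consequently
\begin{equation}\label{eq:B}
|B(z_0+u)-B(x_0)|\le\frac{1+|u|}{500}\qquad(u\in\R).
\end{equation}
For $|u|\le R$ this follows by integration, and for $|u|>R$ from $|B|\le1$.

\smallskip
\emph{The size of $F'/F$.} Let $z=z_0+u$ and $z_1=x_0+u+i\eta$. For each zero $\rho$ of $P$, the numbers $z-\rho^*$ and $z_1-\rho$ differ by at most $2.3$. As $|z-\rho^*|\ge0.1$, this gives $|z_1-\rho|\le24|z-\rho^*|$. Since $\eta-\ima\rho\ge1.4$, we obtain
\[
\Big|\frac1{z-\rho^*}-\frac1{z_1-\rho}\Big|\le\frac{2.3\cdot24}{|z_1-\rho|^2}\le40\re\frac i{z_1-\rho}.
\]
Summing over $\rho$ yields $|F'(z)/F(z)|\le41\,|P'(z_1)/P(z_1)|$. Now $3.4\le|\tau(z_1)|\le X+|u|$, so Lemma~\ref{lem:w0} gives $|w_0(z_1)|\le5.4+10^{-6}|u|$. By \eqref{eq:approx}, for $n$ large independently of $z_0$,
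\begin{equation}\label{eq:F}
\Big|\frac{F'}F(z_0+u)\Big|\le41\,(6+10^{-3}|u|)\qquad(u\in\R).
\end{equation}

\smallskip
By \eqref{eq:B} and \eqref{eq:F}, Lemma~\ref{lem:comp} applies to $A=250\,(P-B(x_0)F)$, with $\alpha=124$ and $\beta=0.6$. It gives $F_t(z_0)\ne0$ and
\[
\Big|\frac{P_t(z_0)}{F_t(z_0)}-B(x_0)\Big|\le\frac{155}{250}<1=|B(x_0)| .
\]
Hence $P_t(z_0)\ne0$.
\end{proof}

\section{The upper bounds}\label{sec:final}

\subsection{Selection of parameters}
For $0.17\le\theta\le0.5$ define
\[
c_\theta(q)=\begin{cases}
1.777-0.75\theta-(0.18-0.1\theta)q,&0\le q\le0.85,\\
1.53-0.49\theta,&0.85<q\le1 .
\end{cases}
\]
In this range $c_\theta(q)>5/4$. By \eqref{eq:E}, the value $\theta=E+0.003$ is allowed.

\begin{lemma}\label{lem:ineq}
Let $\theta=E+0.003$. If $q$ is differentiable at $t\in(0,\frac14]$ and $q=q(t)>0.01$, then
\[
q'(t)\le-2-4q\,c_\theta(q).
\]
\end{lemma}

\begin{proof}
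By Lemma~\ref{lem:finite} and symmetry, $H_t$ has a zero $x+iY(t)$ with $x\ge0$. Proposition~\ref{prop:low} gives $x\ge X-10^4\ge0.98X$, so
\[
k:=\re\ell(x+i\eta)\ge\frac14\log\frac{1.96\cdot10^8}{4\pi}>4.14 .
\]
For $0<h\le1$ we have $|\ell(x\pm h+i\eta)-\ell(x+i\eta)|<10^{-6}$. Hence Proposition~\ref{prop:logder} gives $|W-k|\le\theta$, as Proposition~\ref{prop:speed} requires. We make two choices of $h$.

If $q>0.85$, take $h=1$, so that $|b|=2.6$ and $b^2=4.76+4.8i$. Condition \eqref{eq:cond} reads $5.76+4.76q-10q^2\ge0$, which holds on $[0,1]$. Since $\re(1/\omega)\le1/(2|\ima\omega|)$, formula \eqref{eq:c} gives
\[
c\ge\frac{4.14\,(16.28-q)}{32.448}-\theta\,\frac{|b^2-q|}{12.48}-\frac2{4.8}.
\]
The right side decreases with $q$, and $|b^2-1|<6.1$. So $c\ge1.53-0.49\theta$.

If $q\le0.85$, take $h=0.7$, so that $|b|=2.5$ and $b^2=5.27+3.36i$. Condition \eqref{eq:cond} reads $2.8224+5.27q-10q^2\ge0$, which holds on $[0,0.85]$. Now
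\[
c\ge0.138\,(16.79-q)-\theta\,\frac{|b^2-q|}{8.4}-\frac{4(5.27-q)}{39.0625-10.54q+q^2}.
\]
The convex function $|b^2-q|/8.4$ is at most $0.75-0.1q$, as one checks at $q=0$ and $q=0.85$. The last fraction is at most $0.54+0.042q$. Indeed, after clearing the denominator this says that
\[
0.01375-0.050975q+0.09732q^2+0.042q^3\ge0,
\]
and the quadratic part has negative discriminant. These bounds give $c\ge c_\theta(q)$.
\end{proof}

\subsection{Proof of Theorem~\ref{MT}}
The bound $\Lambda_L\le D^2/2$ is Theorem~\ref{thm:dB}. For $D\le0.1$ it implies the rest of \eqref{eq:mainD}, because $\log(1+r)\ge r-r^2/2$ for $r\ge0$. So let $D>0.1$, and put
\[
J_\theta(r)=\int_{0.01}^r\frac{dq}{2+4q\,c_\theta(q)}\qquad(0.01\le r\le1).
\]
Take $\theta=E+0.003$ and $t_1=J_\theta(D^2)$. Since $c_\theta>5/4$,
\begin{equation}\label{eq:t1}
t_1\le\frac15\log\frac{1+\frac52D^2}{1.025}<\frac14 .
\end{equation}
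Suppose that $q(t_1)>0.01$. Then $J_\theta(q(t))$ is nonincreasing on $[0,t_1]$, and by Lemma~\ref{lem:ineq} its derivative is at most $-1$ almost everywhere. Lebesgue's theorem on monotone functions gives
\[
0<J_\theta(q(t_1))\le J_\theta(q(0))-t_1\le0,
\]
a contradiction. Thus $q(t_1)\le0.01$, and Theorem~\ref{thm:dB} yields
\begin{equation}\label{eq:final}
\Lambda_L\le J_\theta(D^2)+0.005 .
\end{equation}
As $\frac15\log1.025>0.0049$, the bounds \eqref{eq:t1} and \eqref{eq:final} prove \eqref{eq:mainD}.

For \eqref{eq:main} take $D=1$. The integrand of $J_\theta(1)$ is the reciprocal of a positive affine function of $\theta$, so $J_\theta(1)$ is convex in $\theta$. At the two ends of the range, the integrals are elementary logarithms:
\begin{align*}
J_{0.17}(1)&=\int_{0.01}^{0.85}\frac{dq}{2+6.598q-0.652q^2}+\int_{0.85}^1\frac{dq}{2+5.7868q}\\
&=0.20167\ldots+0.02042\ldots<0.2222,\\
J_{0.5}(1)&=\int_{0.01}^{0.85}\frac{dq}{2+5.608q-0.52q^2}+\int_{0.85}^1\frac{dq}{2+5.14q}\\
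&=0.2163\ldots+0.0222\ldots<0.2387 .
\end{align*}
Hence $J_\theta(1)\le0.2137+\theta/20$ on $[0.17,0.5]$. With $\theta=S_m/2+0.003$, the bound \eqref{eq:final} becomes $\Lambda_L\le0.21885+S_m/40$. Since $S_m<0.962$, this proves \eqref{eq:main}. \qed

\subsection{Resulting bounds}

\begin{proof}[Proof of Corollary~\ref{cor}]
Divide the conductors into four classes. The second column below comes from the values at the start of Section~\ref{sec:prelim}, and the third from \eqref{eq:main}. The last column is the least value of $t_0+\frac12y_0^2$ in that class in \cite[Appendix~A]{FGMPS}, rounded down.
\begin{center}
\begin{tabular}{lccl}
\toprule
conductor & $S_m<$ & $\Lambda_L<$ & least value in \cite{FGMPS}\\
\midrule
$m$ odd & $0.962$ & $0.2431$ & $0.2478\quad(m=105)$\\
$2\mid m$, $3\nmid m$ & $0.654$ & $0.2354$ & $0.2391\quad(m=140)$\\
$6\mid m$, $5\nmid m$ & $0.453$ & $0.2304$ & $0.2310\quad(m=84)$\\
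$30\mid m$ & $0.342$ & $0.2276$ & $0.2278\quad(m=60)$\\
\bottomrule
\end{tabular}
\end{center}
This covers the triples verified for $D=1$, also when they are reused for a smaller $D$. The triples verified separately for $D=3/4$ all have $t_0+\frac12y_0^2>0.227$ \cite[Section~7]{FGMPS}, whereas \eqref{eq:mainD} gives $\Lambda_L<0.176$ in that case. The bound $D^2/2$ in \eqref{eq:old} is part of \eqref{eq:mainD}.
\end{proof}

\end{document}
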